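# Comparators for every Markov category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, Román and Sobociński extend any Markov category with conditionals to a partial Markov category in which a variable can be observed to equal a constant. Under the same hypothesis, we obtain a *discrete* partial Markov category, in which any two variables of the same type can be constrained to be equal. Under two equational conditions, which hold in all their examples of Markov categories, we identify the free such extension. We characterise equality in it by the existence of a single coupling, and determine exactly when the scalar in the synthetic Bayes theorem can be cancelled.

## 1. Previous results

We use the terminology of [DRS]. A *CD category* is a copy-discard category. A *partial Markov category* is a CD category with conditionals. It is a *Markov category* if all its morphisms are total, and *discrete* if it has comparators (partial Frobenius multiplications). Categories are small and strict monoidal. CD functors preserve the structure strictly. Composition $f;g$ is diagrammatic.

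**The theorem to be improved** is [DRS, Theorems 5.2–5.4 and 5.7]. Given a Markov category $\mathbf C$, the category $\mathsf{exact}(\mathbf C)$ adjoins an observation $o^\circ:K\to I$ for each deterministic $o:I\to K$. Observations are compatible with $\otimes$, and an observed variable may be replaced by its value. The theorem says that $\mathsf{exact}(\mathbf C)$ is a partial Markov category, contains $\mathbf C$ faithfully, and satisfies Bayes' theorem up to a scalar. It does not provide comparators, say when two programs are equal, or say whether the scalar can be cancelled.

The closest other results that I know are these.

- Stein and Staton [SS] add observations of constants, modulo contextual equivalence, to Markov categories with precise supports. They obtain comparisons in particular examples, using subtraction or a Boolean equality test.
- Shah Mohammed [SM] realises $\mathbf C$ as the total part of a partial Markov category. He assumes that deterministic monomorphisms have deterministic pullbacks and are closed under $\otimes$. This excludes $\mathsf{Gauss}$, where two distinct points have no pullback.
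- Di Lavore, Román, Sobociński and Széles [DRSS] relate comparators in a given partial Markov category to least conditionals.
- Boolean circuits with conditioning have complete axiomatisations, up to scalars [PTSZ] and exactly [BC]. The latter uses tape diagrams and a cancellation rule.
- Stein and Széles [SSz] show that $\mathsf{BorelStoch}$ embeds in no traced monoidal category.

## 2. New results

### Notation

A *map* is a total deterministic morphism, and a *point* is a map $I\to K$. We write string diagrams as programs, as in [SS]:
$$\langle\, y\leftarrow f(x),\ z\leftarrow g(x,y),\ \omega(z)\mid y,z\,\rangle .$$
Free variables are inputs, outputs follow the bar, and $\omega(z)$ applies an effect $\omega:Z\to I$. Statements commute when dataflow permits, unused total statements can be deleted, and maps can be substituted for variables.

Discarding is $\varepsilon$, and $t_K$ is the $K$-marginal of $t:X\to Y\otimes K$. A conditional of $t$ given $K$ is a morphism $c$ with $t(x)=\langle k\leftarrow t_K(x),\ y\leftarrow c(x,k)\mid y,k\rangle$.

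Comparators are equivalent to *caps* [DRSS, §2]. These are symmetric effects $\cap_K:K\otimes K\to I$, compatible with $\otimes$ and $I$, such that
$$\cap(k,k)=\varepsilon(k),\qquad \langle\cap(k,k')\mid k\rangle=\langle\cap(k,k')\mid k'\rangle .$$

Fix a Markov category $\mathbf C$. We use two free constructions with the same objects as $\mathbf C$.

- $\mathsf E(\mathbf C)$ is $\mathsf{exact}(\mathbf C)$ modulo $o;o^\circ=\mathrm{id}_I$. This axiom is suggested in [DRS, Remark 5.6]. It is forced if $o^\circ$ is to mean comparison with $o$.
- $\mathsf F(\mathbf C)$ is the CD category obtained by freely adjoining comparators to $\mathbf C$.

### Arbitrary Markov categories

**Theorem A.** *Let $\mathbf C$ be any Markov category.*

1. *$\mathbf C$ is exactly the category of total morphisms of a discrete partial Markov category $\mathsf S(\mathbf C)$. Conditionals in $\mathsf S(\mathbf C)$ can be chosen in $\mathbf C$.*
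2. *$\mathbf C$ is also exactly the category of total morphisms of $\mathsf E(\mathbf C)$ and of $\mathsf F(\mathbf C)$.*
3. *$\mathbf C$ embeds faithfully in a discrete partial Markov category $\mathbf C^\sharp$, with the same objects, such that every CD functor from $\mathbf C$ to a discrete partial Markov category extends to $\mathbf C^\sharp$.*

Bayes' theorem holds in every discrete partial Markov category [DRS, §4.1]. So Theorem A strengthens the conclusion of the extension theorem of [DRS] with no extra hypothesis. One cannot also demand units for the comparators: they would give a trace, contradicting [SSz].

### Equality of programs

A *constraint* on $K$ is an idempotent map $e:K\to K$, read as the condition $k=ek$. Examples are $\delta(k,k')=(k,k)$ and the constant map at a point $o$, which we also denote by $o$.

A *presentation* is a pair $(t,e)$ of a morphism $t:X\to Y\otimes K$ and a constraint $e$ on $K$, both in $\mathbf C$. It denotes
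$$[\![t,e]\!](x)=\langle (y,k)\leftarrow t(x),\ \cap(k,ek)\mid y\rangle .$$
Every morphism of $\mathsf F(\mathbf C)$ has a presentation (Section 3).

A *matching* of presentations $(t,e)$ and $(t',e')$ of type $X\to Y$ is a pair of morphisms of $\mathbf C$,
$$\varphi:X\otimes Y\otimes K\to Y\otimes K',\qquad \psi:X\otimes Y\otimes K'\to Y\otimes K,$$
with two properties.

**(M1)** They define the same coupling:
$$\begin{aligned}&\langle (y,k)\leftarrow t(x),\ (y',k')\leftarrow\varphi(x,y,k)\mid y,k,y',k'\rangle\\ ={}&\langle (y',k')\leftarrow t'(x),\ (y,k)\leftarrow\psi(x,y',k')\mid y,k,y',k'\rangle .\end{aligned}$$

**(M2)** When one constraint holds, so does the other, and the outputs agree. That is, for some $\alpha,\alpha'$ in $\mathbf C$,
$$\begin{aligned}\varphi(x,y,ek)&=\langle k'\leftarrow\alpha(x,y,k)\mid y,e'k'\rangle,\\ \psi(x,y',e'k')&=\langle k\leftarrow\alpha'(x,y',k')\mid y',ek\rangle .\end{aligned}$$

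Call $\mathbf C$ *Mal'cev* if every $u:Y\to Z$ has *transports* $\tau,\tau':Y\otimes Y\otimes Z\to Z$ satisfying:

- **(T1)** $\tau(y,y,z)=z=\tau'(y,y,z)$.
- **(T2)** $\langle z\leftarrow u(y),\ z'\leftarrow\tau(y,y',z)\mid z,z'\rangle=\langle z'\leftarrow u(y'),\ z\leftarrow\tau'(y,y',z')\mid z,z'\rangle$.

For $u=\mathrm{id}$, these are Mal'cev's identities from universal algebra, with the arguments permuted.

**Theorem B.** *The following are equivalent.*

1. *$\mathbf C$ is Mal'cev.*
2. *Two presentations denote the same morphism of $\mathsf F(\mathbf C)$ if and only if they have a matching.*

*When they hold, the canonical functor $\mathsf E(\mathbf C)\to\mathsf F(\mathbf C)$ is faithful.*

### When observations generate comparators

The next definition abstracts the subtraction and the Boolean test used in [SS]. A *difference* on $K$ consists of a morphism $d:K\otimes K\to L$, a point $o$ of $L$, and a morphism $r:K\otimes K\otimes L\to K\otimes K$. With $x$ ranging over $K\otimes K$, we require:

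- **(D1)** $d(k,k)=o$.
- **(D2)** $\langle l\leftarrow d(x),\ x'\leftarrow r(x,l)\mid x',l\rangle=\langle l\leftarrow d(x)\mid x,l\rangle$.
- **(D3)** $\langle x'\leftarrow r(x,o)\mid\delta x'\rangle=r(x,o)$.

**Theorem C.** *If every object has a difference, then $\mathsf E(\mathbf C)\cong\mathsf F(\mathbf C)=\mathbf C^\sharp$. This is the free discrete partial Markov category on $\mathbf C$: the extensions in Theorem A(3) are unique. Conversely, if $\mathbf C$ is Mal'cev and $\mathsf E(\mathbf C)$ has comparators, then every object has a difference.*

### Bayes' theorem with cancellation

Let $g:I\to K$. Morphisms $u,v:X\otimes K\to Z$ agree *$g$-almost surely* if
$$\langle k\leftarrow g,\ z\leftarrow u(x,k)\mid k,z\rangle=\langle k\leftarrow g,\ z\leftarrow v(x,k)\mid k,z\rangle .$$
For a point $o$, write $o\ll g$ if, in $\mathbf C$, this always implies $u(x,o)=v(x,o)$. This is the usual synthetic way of saying that $o$ lies in the support of $g$.

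**Theorem D.** *Let $s=g;o^\circ$ and $s'=g';o'^\circ$, for states $g,g'$ and points $o,o'$ of $\mathbf C$.*

1. *Suppose $\mathbf C$ is Mal'cev and $o\ll g$. For $f,f'$ in $\mathbf C$, the equation $s\otimes f=s'\otimes f'$ in $\mathsf F(\mathbf C)$ implies $f=f'$.*
2. *If $o\not\ll g$, there are $f\ne f'$ in $\mathbf C$ with $s\otimes f=s\otimes f'$, already in $\mathsf{exact}(\mathbf C)$.*

Part 1 is the counterpart, for the theory with comparators, of the well-definedness of posteriors in [SS].

### The standard examples

A Markov category is *distributive* if it has finite coproducts, with deterministic injections, over which $\otimes$ distributes. Put $2=I+I$. Say that *equality is decidable* if each $K$ has a map $\mathrm{eq}:K\otimes K\to2$ with
$$\mathrm{eq}(k,k)=\mathrm{true},\qquad (\text{if }\mathrm{eq}(k,k')\text{ then }k\text{ else }k')=k' .$$
This holds for finite, finitely supported and standard Borel kernels, and for total relations. Together with $\mathsf{Gauss}$, these are all the examples in [DRS, §2.4].

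**Theorem E.** *$\mathsf{Gauss}$ is Mal'cev and has differences. The same holds for every distributive Markov category $\mathbf C$ with decidable equality. In the latter case, the canonical functor from $\mathsf E(\mathbf C)$ to the Kleisli category of the Maybe monad $(-)+I$ is bijective on morphisms $X\to Y$ whenever $Y$ has a state in $\mathbf C$.*

Thus the two constructions of [DRS], exact observations and the Maybe monad, coincide on inhabited objects in this case, once $o;o^\circ=\mathrm{id}$ is imposed. For example, substochastic kernels between nonempty standard Borel spaces form the free discrete partial Markov category on the stochastic ones.

## 3. Preliminaries

**Lemma 1** (the standard causality argument, cf. [F]). *In $\mathbf C$, let $q:A\to X\otimes W$ have $X$-marginal $p$. Suppose that replacing $u$ by $v$ does not change*
$$\langle x\leftarrow p(a),\ z\leftarrow u(a,x)\mid x,z\rangle .$$
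*Then it does not change $\langle (x,w)\leftarrow q(a),\ z\leftarrow u(a,x)\mid x,w,z\rangle$.*

*Proof.* The second program is the first followed by $w\leftarrow c(a,x)$, where $c$ is a conditional of $q$. ∎

In any CD category, an *indicator* of a constraint $e$ on $K$ is an effect $[e]:K\to I$ such that

- **(I1)** $\langle[e](k)\mid k\rangle=\langle[e](k)\mid ek\rangle$;
- **(I2)** $e;[e]=\varepsilon$.

By (I1), in a program containing $[e](k)$, any other use of $k$ may be replaced by $ek$.

**Lemma 2.**

1. *Indicators are unique and are preserved by CD functors. Moreover $[e]\otimes[e']$ is an indicator of $e\otimes e'$, and $[\mathrm{id}_I]=\mathrm{id}_I$.*
2. *For a CD category, the following are equivalent: it has comparators; every $\delta$ has an indicator; every constraint has an indicator. In that case $\cap=[\delta]$ and $[e](k)=\cap(k,ek)$.*

*Proof.* (1) If $\omega,\omega'$ are indicators of $e$, then
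$$\langle\omega(k),\omega'(k)\mid\ \rangle=\langle\omega(k),\omega'(ek)\mid\ \rangle=\omega(k).$$
By symmetry this also equals $\omega'(k)$. The other claims are immediate from (I1) and (I2).

(2) Given caps, $\cap(k,ek)$ satisfies (I1) and (I2) by the two cap equations.

Conversely, put $\cap=[\delta]$. The two cap equations follow from (I2) and (I1). The program $\langle\cap(k,k'),\cap(k',k)\mid\ \rangle$ equals each of its two factors, because either factor lets us identify $k$ and $k'$ in the other. Hence $\cap$ is symmetric. Compatibility with $\otimes$ and $I$ follows from (1), since $\delta_{K\otimes L}$ is $\delta_K\otimes\delta_L$ up to a permutation. ∎

So $\mathsf F(\mathbf C)$ freely adjoins indicators for all constraints of $\mathbf C$. Likewise, $\mathsf E(\mathbf C)$ freely adjoins indicators $[o]=o^\circ$ for the constant constraints. Indeed, for these, (I1) is the observation axiom of [DRS] and (I2) is equivalent to $o;o^\circ=\mathrm{id}$. The tensor axioms of [DRS] follow from Lemma 2(1).

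We have $[\![t,e]\!]=t;(\mathrm{id}\otimes[e])$, and we use this formula in any extension of $\mathbf C$ where $[e]$ exists. Presentations can be composed and tensored by collecting their constrained variables. For example, the composite of $(t,e)$ with $(u,i)$, where $u:Y\to Z\otimes L$, is
$$\big(\langle (y,k)\leftarrow t(x),\ (z,l)\leftarrow u(y)\mid z,k,l\rangle,\ e\otimes i\big).$$
By Lemma 2(1), $[\![-]\!]$ preserves both operations. The generators have presentations $(f,\mathrm{id}_I)$ and $(\mathrm{id}_K,e)$. Hence every morphism of $\mathsf F(\mathbf C)$ has a presentation, and every morphism of $\mathsf E(\mathbf C)$ has one with a constant constraint.

**Lemma 3.** *In a CD category, let $h(x)=\langle\omega(x),\ (y,z)\leftarrow f(x)\mid y,z\rangle$. Then every conditional of $f$ is a conditional of $h$.*

*Proof.* Add the statement $\omega(x)$ to both sides of the equation defining a conditional of $f$. ∎

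## 4. Proof of Theorem A

The construction follows the partial-map idea of [SM]. To avoid pullbacks, we replace subobjects by sets of generalised inputs.

For $p:A\to X$ and $f,f':X\to Y$, write $f=_pf'$ if
$$\langle x\leftarrow p(a),\ y\leftarrow f(x)\mid x,y\rangle=\langle x\leftarrow p(a),\ y\leftarrow f'(x)\mid x,y\rangle .$$
A *domain* on $X$ is any set $S$ of morphisms of $\mathbf C$ with codomain $X$. Let $\top$ be the set of all of them. For $f:X\to Y$ and a domain $T$ on $Y$, put
$$f^*T=\{p: p;f\in T\}.$$
This operation preserves intersections and $\top$, and $(f;g)^*=f^*g^*$.

A morphism $X\to Y$ of $\mathsf S(\mathbf C)$ is a pair $(S,f)$ of a domain on $X$ and a morphism $f:X\to Y$ of $\mathbf C$. We identify $(S,f)$ with $(S,f')$ when $f=_pf'$ for all $p\in S$. Define
$$\begin{aligned}(S,f);(T,g)&=(S\cap f^*T,\ f;g),\\ (S,f)\otimes(T,g)&=(\pi_1^*S\cap\pi_2^*T,\ f\otimes g).\end{aligned}$$

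**The operations are well defined.** If $f=_pf'$, then $p;f=p;f'$ and $f;g=_pf';g$. So neither the domain nor the class of a composite depends on the representative $f$.

If $g=_{p;f}g'$, apply Lemma 1 to $\langle x\leftarrow p(a),\ y\leftarrow f(x)\mid y,x\rangle$ to get $f;g=_pf;g'$. If $f=_{p;\pi_1}f'$, apply Lemma 1 to $p$ to get $f\otimes g=_pf'\otimes g$. The other tensor factor is symmetric.

**They form a CD category.** The associativity and unit laws follow from the properties of $(-)^*$. For interchange, totality gives $(f\otimes f');\pi_1=\pi_1;f$, and therefore
$$(f\otimes f')^*\pi_1^*T=\pi_1^*f^*T .$$
The same holds for $\pi_2$, so the two sides of the interchange law have the same domain.

The assignment $f\mapsto(\top,f)$ preserves composition and tensor. It supplies the symmetries, copy and discard, together with their equations. The symmetry $\sigma$ is natural because $\sigma;\pi_1=\pi_2$ and $\sigma;\pi_2=\pi_1$.

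**The total part is $\mathbf C$.** The functor $f\mapsto(\top,f)$ is faithful because $\mathrm{id}_X\in\top$. Since $(S,f);\varepsilon=(S,\varepsilon)$, the morphism $(S,f)$ is total exactly when $S=\top$.

**Conditionals exist.** With $\omega=(S,\varepsilon)$, we have $(S,f)=\langle\omega(x),\ y\leftarrow f(x)\mid y\rangle$. Apply Lemma 3.

**Comparators exist.** For a constraint $e$ of $\mathbf C$, put
$$S_e=\{p:\mathrm{id}=_pe\},\qquad [e]=(S_e,\varepsilon).$$
Axiom (I1) says $(S_e,\mathrm{id})=(S_e,e)$, which holds by definition. Since $e$ is an idempotent map, $\mathrm{id}=_{p;e}e$ for every $p$. Thus $e^*S_e=\top$, which is (I2). Lemma 2 completes the proof of part 1.

**Part 2.** The embedding in $\mathsf S(\mathbf C)$ factors as
$$\mathbf C\to\mathsf E(\mathbf C)\to\mathsf F(\mathbf C)\to\mathsf S(\mathbf C),$$
so $\mathbf C$ embeds faithfully in both free categories.

Suppose $[\![t,e]\!]$ is total in one of them. Its image $(t_K^*S_e,\ t_Y)$ is then total, so $t_K\in S_e$. Lemma 1 gives $t=t;(\mathrm{id}\otimes e)$. By (I2), $[\![t,e]\!]=t_Y$, which lies in $\mathbf C$.

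**Part 3.** Put $\mathbf D_0=\mathsf F(\mathbf C)$. Obtain $\mathbf D_{n+1}$ from $\mathbf D_n$ by freely adjoining, for each missing conditional, one generator and its defining equation. Let $\mathbf C^\sharp$ be the colimit.

Every morphism of $\mathbf C^\sharp$ comes from some $\mathbf D_n$, and CD functors preserve conditionals and indicators. Hence $\mathbf C^\sharp$ is a discrete partial Markov category.

A CD functor from $\mathbf C$ to a discrete partial Markov category extends uniquely to $\mathbf D_0$, by Lemma 2. It extends to each later stage by choosing conditionals in the target. Applying this to the faithful functor $\mathbf C\to\mathsf S(\mathbf C)$ shows that $\mathbf C\to\mathbf C^\sharp$ is faithful. ∎

## 5. Proof of Theorem B

Write $(t,e)\sim(t',e')$ if there is a matching, and let $\Gamma(x)$ be the coupling in (M1).

### Step 1: matched presentations are equal

Work in any extension of $\mathbf C$ where $[e]$ and $[e']$ exist. Consider
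$$\langle (y,k,y',k')\leftarrow\Gamma(x),\ [e](k),\ [e'](k')\mid y,y'\rangle .$$
Expand $\Gamma$ using $t$ and $\varphi$. By (I1), replace $\varphi(x,y,k)$ by $\varphi(x,y,ek)$, and apply (M2). Now $y'$ is $y$, the effect $[e']$ disappears by (I2), and the unused statement $\alpha$ can be deleted. What remains is $[\![t,e]\!]$ followed by copying.

By symmetry, the same program is $[\![t',e']\!]$ followed by copying. Discarding one output gives $[\![t,e]\!]=[\![t',e']\!]$.

### Step 2: matching is an equivalence relation

Symmetry is built in. Projections give reflexivity. More generally, permuting the constrained variables gives a matching.

Suppose $(\varphi_1,\psi_1)$ matches $(t,e)$ with $(t',e')$, and $(\varphi_2,\psi_2)$ matches $(t',e')$ with $(t'',e'')$. By (M1), the following procedures give the same joint morphism on all six variables:

- run $t$, then $\varphi_1$, then $\varphi_2$;
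- run $t'$, then apply both $\psi_1$ and $\varphi_2$ to its output;
- run $t''$, then $\psi_2$, then $\psi_1$.

Discard the middle pair of variables. This proves (M1) for the pair consisting of $\varphi_1$ followed by $\varphi_2$, and $\psi_2$ followed by $\psi_1$. Applying (M2) twice proves (M2) for this pair.

### Step 3: a matching may use hidden variables

Suppose $t$ is a marginal of $\hat t:X\to H\otimes Y\otimes K$. Suppose $\hat\varphi(x,h,y,k)$ satisfies (M2), with $h$ as an additional free variable. Take a conditional $c$ of $\hat t$ given $Y\otimes K$, and put
$$\varphi(x,y,k)=\langle h\leftarrow c(x,y,k),\ (y',k')\leftarrow\hat\varphi(x,h,y,k)\mid y',k'\rangle .$$
Then $(t,\varphi)$ gives the same coupling as $(\hat t,\hat\varphi)$ with $h$ discarded. Also $\varphi$ satisfies (M2): absorb the statement $h\leftarrow c(x,y,ek)$ into $\alpha$. The same applies to $\psi$.

So, in constructing a matching, each side may use the internal variables of its own program.

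### Step 4: in a Mal'cev category, matching is a congruence

Let $(\varphi,\psi)$ match $(t,e)$ with $(t',e')$.

*Tensoring with an identity.* Let $\varphi$ and $\psi$ pass the additional output along unchanged.

*Precomposing with $(v,i)$, where $v:A\to X\otimes L$.* Use the intermediate value $x$ as a hidden variable. Apply $\varphi$, respectively $\psi$, and pass $l$ along unchanged. Both couplings run $(x,l)\leftarrow v(a)$ and then $\Gamma(x)$, so (M1) holds. Property (M2) is inherited.

*Postcomposing with $(u,i)$, where $u:Y\to Z\otimes L$.* Take transports $\tau,\tau'$ for $u$. Use the intermediate values $y$ and $y'$ as hidden variables, and put
$$\begin{aligned}\hat\varphi(x,y,z,k,l)&=\langle (y',k')\leftarrow\varphi(x,y,k),\ (z',l')\leftarrow\tau(y,y',z,l)\mid z',k',l'\rangle,\\ \hat\psi(x,y',z',k',l')&=\langle (y,k)\leftarrow\psi(x,y',k'),\ (z,l)\leftarrow\tau'(y,y',z',l')\mid z,k,l\rangle .\end{aligned}$$
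The first coupling runs $\Gamma(x)$, then $u(y)$, then $\tau$. The second runs $\Gamma(x)$, then $u(y')$, then $\tau'$. They agree by (T2). By (M2) for $\varphi$, and by (T1),
$$\hat\varphi(x,y,z,ek,il)=\langle k'\leftarrow\alpha(x,y,k)\mid z,e'k',il\rangle .$$
This is (M2) for $\hat\varphi$. The argument for $\hat\psi$ is symmetric.

The symmetric monoidal laws hold for presentations up to permutation of the constrained variables, hence up to $\sim$. In particular, a general tensor is equivalent to a composite of tensors with identities. So the three cases show that $\sim$ respects composition and tensor.

Presentations modulo $\sim$ therefore form a CD category $\mathbf Q$, with a CD functor $\mathbf C\to\mathbf Q$ given by $f\mapsto(f,\mathrm{id}_I)$.

### Step 5: in a Mal'cev category, equal presentations are matched

We show that the effect $(\mathrm{id}_K,e)$ is an indicator of $e$ in $\mathbf Q$.

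Axiom (I2) asks for a matching of the effects $(e,e)$ and $(\varepsilon,\mathrm{id}_I)$. Let $\varphi$ discard its inputs, and let $\psi(x)=ex$.

Axiom (I1) asks for a matching of $t(x)=(x,x)$ and $t'(x)=(ex,x)$, both with constraint $e$. Take transports for $\mathrm{id}_K$. The two marginals of (T2) give $\tau(a,b,a)=b$ and $\tau'(a,b,b)=a$. Put
$$\begin{aligned}\varphi(x,y,k)&=\langle y'\leftarrow\tau(k,ek,y)\mid y',k\rangle,\\ \psi(x,y',k')&=\langle y\leftarrow\tau'(k',ek',y')\mid y,k'\rangle .\end{aligned}$$
Both couplings are $x\mapsto(x,x,ex,x)$. Property (M2) follows from $eek=ek$ and (T1).

Freeness now gives a CD functor $\mathsf F(\mathbf C)\to\mathbf Q$, which sends $[\![t,e]\!]$ to the class of $(t,e)$. With Step 1, this proves $(1)\Rightarrow(2)$.

If two morphisms of $\mathsf E(\mathbf C)$ become equal in $\mathsf F(\mathbf C)$, their presentations with constant constraints are matched. Step 1, applied in $\mathsf E(\mathbf C)$, shows that they were already equal. This proves faithfulness.

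### Step 6: the Mal'cev condition is necessary

Assume (2), and let $u:Y\to Z$. For $x=(y,y')$, put
$$t(x)=\langle z\leftarrow u(y)\mid z,x\rangle,\qquad t'(x)=\langle z'\leftarrow u(y')\mid z',x\rangle .$$
By (I1), $[\![t,\delta]\!]=[\![t',\delta]\!]$, so there is a matching $(\varphi,\psi)$.

Let $\tau(y,y',z)$ and $\tau'(y,y',z')$ be the $Z$-marginals of $\varphi(x,z,x)$ and $\psi(x,z',x)$. The $(z,z')$-marginal of (M1) is (T2). At $x=(y,y)$ we have $x=\delta x$, so (M2) gives (T1). ∎

## 6. Proof of Theorem C

**Lemma 4.** *Let $(d,o,r)$ be a difference on $K$. In any extension of $\mathbf C$ where $o$ has an indicator $o^\circ$, the effect $d;o^\circ$ is an indicator of $\delta$.*

*Proof.* Axiom (I2) follows from (D1) and $o;o^\circ=\mathrm{id}$. By (D2), and then (I1) for $o$,
$$\begin{aligned}\langle l\leftarrow d(x),\ o^\circ(l)\mid x\rangle&=\langle l\leftarrow d(x),\ o^\circ(l),\ x'\leftarrow r(x,l)\mid x'\rangle\\ &=\langle l\leftarrow d(x),\ o^\circ(l),\ x'\leftarrow r(x,o)\mid x'\rangle .\end{aligned}$$
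By (D3), the last program is unchanged by postcomposition with $\delta$. So the first is too, and this is (I1) for $\delta$. ∎

Suppose every object has a difference. By Lemmas 4 and 2, every constraint has an indicator in $\mathsf E(\mathbf C)$. The universal properties then give functors in both directions between $\mathsf E(\mathbf C)$ and $\mathsf F(\mathbf C)$. They are mutually inverse because indicators are unique.

If $c$ is a conditional of $t$ given $K$, then (I1) gives the normal form of [DRS]:
$$[\![t,o]\!](x)=\langle (t_K;o^\circ)(x),\ y\leftarrow c(x,o)\mid y\rangle .\tag{$*$}$$
By Lemma 3, $\mathsf E(\mathbf C)$ has conditionals. So nothing is adjoined in the construction of $\mathbf C^\sharp$, and $\mathbf C^\sharp=\mathsf F(\mathbf C)$. Extensions to $\mathsf F(\mathbf C)$ are unique by Lemma 2.

Conversely, suppose $\mathbf C$ is Mal'cev and $\mathsf E(\mathbf C)$ has comparators. Write $\cap_K=d;o^\circ$ with $d$ in $\mathbf C$. In $\mathsf F(\mathbf C)$, the presentations $(\mathrm{id}_{K\otimes K},\delta)$ and $(d,o)$ denote the same effect. Theorem B gives a matching, for which (M1) reads
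$$\langle l\leftarrow\varphi(x,x)\mid x,l\rangle=\langle l\leftarrow d(x),\ x'\leftarrow\psi(x,l)\mid x',l\rangle .$$
Its $l$-marginal gives $\varphi(x,x)=d(x)$. So the equation is (D2), with $r=\psi$. Property (M2) for $\varphi$ gives $d(\delta x)=\varphi(\delta x,\delta x)=o$, which is (D1). Property (M2) for $\psi$ gives (D3). ∎

## 7. Proof of Theorem D

**Part 1.** Let $f,f':X\to Y$. By Theorem B, the presentations $(f\otimes g,o)$ and $(f'\otimes g',o')$ have a matching. Here (M2) says
$$\varphi(x,y,o)=(y,o'),\qquad\psi(x,y',o')=(y',o).$$
Define
$$\begin{aligned}N(x,k)&=\langle y\leftarrow f(x),\ (y',k')\leftarrow\varphi(x,y,k)\mid y,k'\rangle,\\ N'(x,k')&=\langle y'\leftarrow f'(x),\ (y,k)\leftarrow\psi(x,y',k')\mid y,k\rangle,\end{aligned}$$
and let $h,h'$ be their second marginals. Then
$$N(x,o)=f(x)\otimes o',\quad h(x,o)=o',\qquad N'(x,o')=f'(x)\otimes o,\quad h'(x,o')=o .$$
Discarding $y'$ in (M1) gives
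$$\langle k\leftarrow g,\ (y,k')\leftarrow N(x,k)\mid y,k,k'\rangle=\langle k'\leftarrow g',\ (y,k)\leftarrow N'(x,k')\mid y,k,k'\rangle .$$
Let $c(x,k,k')$ be a conditional of this morphism given $K\otimes K'$.

The left side shows that $N(x,k)$ agrees $g$-almost surely with
$$\langle k'\leftarrow h(x,k),\ y\leftarrow c(x,k,k')\mid y,k'\rangle .$$
Since $o\ll g$, they agree at $k=o$. Hence $c(x,o,o')=f(x)$.

Next, any $u,v:X\otimes K'\to Z$ that agree $g'$-almost surely agree at $o'$. Indeed, $\langle k\leftarrow g,\ k'\leftarrow h(x,k)\mid k,k'\rangle$ has second marginal $g'$. By Lemma 1, the morphism $\langle k'\leftarrow h(x,k),\ z\leftarrow u(x,k')\mid z\rangle$ therefore agrees $g$-almost surely with its analogue for $v$. Setting $k=o$ gives $u(x,o')=v(x,o')$.

Finally, the right side shows that $N'(x,k')$ agrees $g'$-almost surely with
$$\langle k\leftarrow h'(x,k'),\ y\leftarrow c(x,k,k')\mid y,k\rangle .$$
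By the previous paragraph they agree at $o'$. Hence $c(x,o,o')=f'(x)$, and $f=f'$.

**Part 2.** Choose $u,v$ that agree $g$-almost surely but differ at $o$. Apply $o^\circ$ to the output $k$ in the almost-sure equation. The observation axiom gives $s\otimes u(-,o)=s\otimes v(-,o)$. ∎

**Corollary (Bayes' theorem for comparisons).** *Let $\mathbf C$ be Mal'cev with differences, and let $p:I\to Y\otimes K\otimes K$ be a state of $\mathbf C$. Choose a difference $(d,o,r)$ on $K$. Let $g$ be the law of $l\leftarrow d(k,k')$ under $p$, and let $c$ be a conditional of $y$ given $l$. Then, in $\mathbf C^\sharp$,*
$$\langle (y,k,k')\leftarrow p,\ \cap(k,k')\mid y\rangle=(g;o^\circ)\otimes c(o).$$
*If $o\ll g$, then $c(o)$ is the only state of $\mathbf C$ of which the left side is a scalar multiple. In particular, every choice of difference and conditional gives the same posterior.*

*Proof.* The equation follows from Lemma 4 and $(*)$. By Theorem C, every scalar has the form $g';o'^\circ$. Apply Theorem D(1). ∎

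The support condition cannot be dropped. In $\mathsf{BorelStoch}$, suppose $g(\{o\})=0$. For any parallel $f,f'$, let $u(x,k)=f(x)$, and let $v$ equal $u$ except that $v(x,o)=f'(x)$. The proof of part 2 gives $s\otimes f=s\otimes f'$. So $\mathsf{exact}(\mathsf{BorelStoch})$ retains no posterior after an observation of probability zero.

## 8. Proof of Theorem E

**Gaussian kernels.** If $u(y)$ is $My$ plus Gaussian noise, take
$$\tau(y,y',z)=z+M(y'-y),\qquad\tau'(y,y',z')=z'+M(y-y').$$
Then (T1) is clear. Both sides of (T2) return $(My+\xi,\ My'+\xi)$ for a single sample $\xi$ of the noise. A difference is given by
$$d(k,k')=k'-k,\qquad o=0,\qquad r(k,k',l)=(k,k+l).$$

**Decidable equality.** By distributivity, an equation with a free variable in a coproduct can be checked by cases. A difference is given by
$$d=\mathrm{eq},\qquad o=\mathrm{true},\qquad r(k,k',\beta)=(k,\ \text{if }\beta\text{ then }k\text{ else }k').$$
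For transports, take
$$\begin{aligned}\tau(y,y',z)&=\text{if }\mathrm{eq}(y,y')\text{ then }z\text{ else }u(y'),\\ \tau'(y,y',z')&=\text{if }\mathrm{eq}(y,y')\text{ then }z'\text{ else }u(y).\end{aligned}$$
Again (T1) is clear.

Let $P(\beta,y,y')$ and $P'(\beta,y,y')$ be the two sides of (T2), with $\mathrm{eq}(y,y')$ replaced by a variable $\beta$. When $\beta$ is false, both are $u(y)\otimes u(y')$. When $\beta$ is true, they copy one sample of $u(y)$ and of $u(y')$, respectively. Therefore
$$P(\beta,y,y'')=P'(\beta,y,y'')\quad\text{for }y''=(\text{if }\beta\text{ then }y\text{ else }y').$$
Substituting $\beta=\mathrm{eq}(y,y')$ makes $y''=y'$ and gives (T2).

**The Maybe monad.** Its Kleisli category $\mathbf M$ is a partial Markov category with a CD functor from $\mathbf C$ [DRS, §3.4]. The identity of $I+I$, read as an effect $2\to I$ in $\mathbf M$, is an indicator of $\mathrm{true}$. Indeed, (I2) is immediate, and both sides of (I1) send true to true and false to failure. By Lemmas 4 and 2, $\mathbf M$ is discrete. We obtain a CD functor
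$$\Phi:\mathsf E(\mathbf C)\cong\mathsf F(\mathbf C)\to\mathbf M .$$

Let $y_0$ be a state of $Y$. Let $\rho:Y+I\to Y$ be the copairing of $\mathrm{id}_Y$ and $y_0$. Let $b=\varepsilon+\mathrm{id}_I:Y+I\to2$, which is a map. Define $\theta:Y+I\to Y$ in $\mathsf F(\mathbf C)$ by
$$\theta(w)=\langle\mathrm{true}^\circ(bw),\ y\leftarrow\rho(w)\mid y\rangle .$$
By cases, $\Phi(\theta)$ is the Kleisli morphism $\mathrm{id}_{Y+I}$. Thus $\Phi(f;\theta)=f$ for every $f:X\to Y+I$ in $\mathbf C$. It remains to show that every morphism $X\to Y$ of $\mathsf F(\mathbf C)$ has the form $f;\theta$.

Since $[e](k)=\mathrm{true}^\circ(\mathrm{eq}(k,ek))$, every such morphism is $[\![t,\mathrm{true}]\!]$ for some $t:X\to Y\otimes2$. Define a map $\chi:Y\otimes2\to Y+I$ by
$$\chi(y,\beta)=\text{if }\beta\text{ then }\iota_1y\text{ else }\iota_2 .$$
Then $b(\chi(y,\beta))=\beta$ and $\rho(\chi(y,\mathrm{true}))=y$. By (I1), $\chi;\theta=\mathrm{id}_Y\otimes\mathrm{true}^\circ$. Hence $[\![t,\mathrm{true}]\!]=(t;\chi);\theta$. ∎

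**Application: Gaussian evidence.** Consider the scalars $\mathcal N(m,\Sigma);0^\circ$ with $m\in\operatorname{im}\Sigma$. *Two of them are equal in $\mathsf{Gauss}^\sharp$ if and only if they have the same $\operatorname{rank}\Sigma$ and the same $m^{\mathsf T}\Sigma^+m$.* Here $\Sigma^+$ is the pseudoinverse. So the free category remembers exactly the degrees of freedom and the chi-squared statistic of such an observation.

*Proof.* By Theorem B, equality is equivalent to the existence of a matching. By (M2), the two kernels of a matching send $0$ to $0$ without noise, so they are linear maps. By (M1), they carry each Gaussian to the other. For any $B$ with $BB^{\mathsf T}=\Sigma$,
$$m^{\mathsf T}\Sigma^+m=\min\{|w|^2:Bw=m\}.$$
A linear map therefore increases neither invariant, so both invariants agree.

Conversely, suppose they agree, with common rank $n$. Write the two Gaussians as images of $\mathcal N(w,I_n)$ and $\mathcal N(w',I_n)$ under injective linear maps $B$ and $B'$. Then $|w|=|w'|$, so $Ow=w'$ for some orthogonal matrix $O$. The matrices $B'OB^+$ and $BO^{-1}B'^+$ form a matching. ∎

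## 9. Scope

Theorem A has no hypothesis beyond that of [DRS]. Its model $\mathsf S(\mathbf C)$ accepts a comparison only on inputs where it holds almost surely, so its role is to prove that the free extensions do not collapse $\mathbf C$. The category $\mathbf C^\sharp$ separates two morphisms of $\mathsf F(\mathbf C)$ whenever any discrete partial Markov extension does.

I determine when posteriors survive in $\mathbf C^\sharp$ only for Mal'cev categories with differences. For other Markov categories, that question is not settled here.
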